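\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\coa}{\overline{a}}
\newcommand{\cob}{\overline{b}}
\newcommand{\coal}{\overline{\alpha}}
\newcommand{\ar}{\mathsf{ar}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\conv}{\mathord{\Downarrow}}
\newcommand{\red}{\longrightarrow}
\newcommand{\Bra}[1]{\langle #1\rangle}
\newcommand{\Sum}{{\textstyle\sum}}
\newcommand{\Conj}{{\textstyle\bigwedge}}

\begin{document}

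\title{Logical completeness from a single countermodel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basaldella and Terui proved an interactive completeness theorem for ludics
with contraction and universal nondeterminism: a possibly infinite proof
attempt proves a logical behaviour $\bA$ exactly when no design of
$\bA^\bot$ defeats it. Their proof obtains soundness from associativity of
normalization, and completeness from a countermodel built along an open
branch of proof search.

We prove both directions directly from the definitions, by three short
inductions. To each logical behaviour we attach one finite linear model,
interaction with which is proof search. This gives completeness for all
standard designs, and completeness for the opponents then replaces
associativity in the proof of soundness. In particular, the countermodel can
be chosen finite and independent of the proof attempt.
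\end{abstract}

\maketitle

\section*{Introduction}

A completeness theorem promises a refutation whenever a proof is missing. In
Girard's \emph{ludics} \cite{Gir01}, proofs and refutations are objects of
one kind, called designs, and refuting is a computation: a model defeats a
proof attempt when their interaction fails to converge. Formulas become
behaviours, that is, sets of designs closed under biorthogonality.

Basaldella and Terui \cite{BT}, building on \cite{BF,Ter11}, extended this
picture to a ludics with contraction and universal nondeterminism. Their
main result \cite[Theorem~3.8]{BT} says that for a logical behaviour $\bA$
and a proof attempt $P$, finite or not, exactly one of the following holds:
\begin{center}
\emph{$P\vdash\bA$ is derivable,\qquad or\qquad some $M\in\bA^\bot$ defeats $P$.}
\end{center}
Each half of their argument needs its own apparatus.
\begin{description}
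\item[Soundness] Behaviours contain only cut-free designs, whereas
substitution creates cuts. One therefore defines normal forms of open
infinitary designs, proves associativity of normalization through six
lemmas and a coinduction principle, and derives a closure principle.
\item[Completeness] One selects an open branch of the proof search for $P$
and builds a family of models from it by corecursion. Internal completeness
and closure of behaviours under conjunction show that these models have the
right types. A last argument shows that they steer $P$ along the branch.
\end{description}

We prove the same theorem, for the same definitions, from two observations.
\begin{description}
\item[One model is enough] As nondeterminism is universal, Opponent need not
know where $P$ goes wrong: he can play all the moves that the formula allows
at once. This strategy is a finite design $\cM(\bA^\bot)$, defined in two
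lines by recursion on $\bA$. The reduction steps of its interaction with $P$
are the inference rules read upwards.
\item[Completeness yields soundness] The previous argument applies to every
standard design, once a rule for conjunctions is added. Hence all the
opponents of $P$ have derivations too. Soundness then only asks that two
designs with derivations of dual types converge together, and this takes a
few lines of reducibility.
\end{description}

The proof thus consists of an induction on formulas
(Lemma~\ref{l-member}), one on derivations (Lemma~\ref{l-red}) and one on
reduction (Lemma~\ref{l-run}). It uses no result of \cite{BT} or of any
other paper. Normal forms of open designs, associativity, the closure
principle, closure under conjunction and the corecursive construction all
disappear, and both polarities are treated together. We also obtain more:
$\bA=\{\cM(\bA^\bot)\}^\bot$, so the L\"owenheim--Skolem corollary of
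\cite{BT} becomes a uniform finite model property. Tests defined by
recursion on types \cite{Bou94,BCEM,QSSWW}, a single opponent that performs
proof search \cite{Bas14} and reducibility \cite{Tait} are known ideas; we
compare them with their use here at the end.

Sections~\ref{s-designs} and~\ref{s-behaviours} recall the definitions of
\cite{BT} that the statement requires, and the new material starts with the
canonical models of Section~\ref{ss-canonical}. Section~\ref{s-proofs}
contains the theorem and its proof. Section~\ref{s-conclusion} discusses
related work.

\section{Designs}\label{s-designs}

\subsection{Syntax}

Fix a set $A$ of \emph{names}, each $a\in A$ having an arity
$\ar(a)\in\mathbb{N}$. A \emph{negative action} $a(\vec x)$ consists of a
name and $\ar(a)$ distinct variables. A \emph{positive action} is written
$\coa$.

\begin{defi}[Designs]
\textbf{Positive designs} $P$, \textbf{predesigns} $S$ and \textbf{negative
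designs} $N$ are the possibly infinite terms generated by
\[
P::=\Omega \ \big|\ \Conj\{S_i:i\in I\},\qquad
S::=N_0|\coa\Bra{N_1,\dots,N_{\ar(a)}},\qquad
N::=x\ \big|\ \Sum a(\vec x).P_a .
\]
The index set $I$ is arbitrary. An \emph{abstraction} $\Sum a(\vec x).P_a$
has one component for each $a\in A$, in which $\vec x$ is bound.
\end{defi}

Designs are taken up to renaming of bound variables, and the conjuncts of a
conjunction form a set. The empty conjunction is written $\maltese$, and a
unary conjunction is identified with its conjunct. A conjunction of
conjunctions denotes the conjunction of all their conjuncts. In a partial
sum $\Sum_{a\in B}\,a(\vec x).P_a$, the components with $a\notin B$ have
body $\Omega$.

A \emph{cut} is a predesign whose head $N_0$ is an abstraction. An
\emph{identity} is an occurrence of a variable as a negative design other
than a head. A design is:
\begin{enumerate}[$\bullet$]
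\item \textbf{standard}, if it is not $\Omega$ and contains neither cuts nor
identities;
\item \textbf{linear}, if in each of its predesigns
$N_0|\coa\Bra{N_1,\dots,N_m}$ no two of $N_0,\dots,N_m$ share a free
variable;
\item \textbf{deterministic}, if its conjunctions have at most one conjunct;
\item \textbf{finite}, if it has finitely many occurrences of positive
actions.
\end{enumerate}
A \textbf{proof} is a standard design with unary conjunctions only, and a
\textbf{model} is a standard design which is linear. Both may be infinite.

\subsection{Normalization}

We only ever reduce closed positive designs. All their conjuncts are cuts.

\begin{defi}[Reduction, convergence]
We write $P\red Q$ if $P$ has a conjunct
$(\Sum a(\vec x).P_a)|\cob\Bra{\vec N}$ with $Q=P_b[\vec N/\vec x]$, and call
$Q$ a \emph{reduct} of $P$. A closed positive design $P$ \textbf{converges},
written $P\conv$, if $P\neq\Omega$ and no reduction sequence from $P$ is
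infinite or reaches $\Omega$.
\end{defi}

In \cite{BT} this property is written $[\![P]\!]=\maltese$. By the
definition, $P\conv$ holds iff $P\neq\Omega$ and all reducts of $P$ converge.
This gives two facts which we use without mention:
\begin{enumerate}[$\bullet$]
\item a closed conjunction converges iff each of its conjuncts does;
\item a closed cut converges iff its unique reduct does.
\end{enumerate}
Since reduction is well founded on convergent designs, we may also argue by
\emph{induction on reduction}: in proving a property of a convergent design,
we may assume it for all its reducts.

\section{Behaviours}\label{s-behaviours}

\subsection{Orthogonality}

Fix a variable $x_0$, and write $Q[K]$ for $Q[K/x_0]$. A standard design is
\emph{atomic} if it is negative and closed, or positive with no free variable
other than $x_0$.

\begin{defi}[Orthogonality, behaviours]
A positive atomic design $Q$ and a negative atomic design $K$ are
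\textbf{orthogonal} if $Q[K]\conv$. Otherwise each \emph{defeats} the other.
For a set $\bX$ of atomic designs of one polarity, $\bX^\bot$ is the set of
atomic designs orthogonal to all members of $\bX$. We call $\bX$ a
\textbf{behaviour} if $\bX=\bX^{\bot\bot}$.
\end{defi}

As for any orthogonality, $\bX^{\bot\bot\bot}=\bX^\bot$. We use $\bP$ for
positive behaviours, $\bN,\bM$ for negative ones, and $\bA$ for either.

A \emph{positive context} $\bG=x_1:\bP_1,\dots,x_n:\bP_n$ declares distinct
variables. A \emph{negative context} has the form $\bG,\bN$. We use $\bL$ for
both kinds. We write $\theta\in\bG^\bot$ when $\theta$ is a substitution
$[K_1/x_1,\dots,K_n/x_n]$ with each $K_i\in\bP_i^\bot$.

\begin{defi}[Semantical entailment]
For standard $P$ and $N$ whose free variables are declared in $\bG$:
\begin{align*}
P\models\bG &\iff P\theta\conv\ \text{ for all }\theta\in\bG^\bot;\\
N\models\bG,\bN &\iff Q[N\theta]\conv\ \text{ for all }\theta\in\bG^\bot
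\text{ and }Q\in\bN^\bot .
\end{align*}
\end{defi}

Thus $P\models x_0:\bP$ means $P\in\bP$, and $N\models\bN$ means $N\in\bN$.

\subsection{Logical connectives}

\begin{defi}[Logical behaviours]
A \textbf{logical connective} $\alpha$ consists of distinct variables
$z_1,\dots,z_n$ and a finite set $\alpha_0$ of negative actions
$a(z_{i_1},\dots,z_{i_m})$ with distinct names. It acts on behaviours by
\begin{align*}
\coal\Bra{\bN_1,\dots,\bN_n}&:=
\{x_0|\coa\Bra{L_1,\dots,L_m} :
a(z_{i_1},\dots,z_{i_m})\in\alpha_0,\ L_k\in\bN_{i_k}\}^{\bot\bot},\\
\alpha(\bP_1,\dots,\bP_n)&:=\coal\Bra{\bP_1^\bot,\dots,\bP_n^\bot}^\bot .
\end{align*}
The \textbf{logical} behaviours are those generated inductively by these two
operations, starting from the case $n=0$.
\end{defi}

From now on all behaviours are logical. Orthogonality exchanges the two
operations, so it preserves logical behaviours and the height of their
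construction. In particular, every positive one has the form $\bN^\bot$, and
we need notation only for the negative ones.

Let $\bN=\alpha(\bP_1,\dots,\bP_n)$. We write $|\bN|$ for the finite set of
names in $\alpha_0$. For $a(z_{i_1},\dots,z_{i_m})\in\alpha_0$ we put
\[
\bN_{a,k}:=\bP_{i_k}^\bot\quad(1\le k\le m),\qquad
\vec\bN_a:=\bN_{a,1},\dots,\bN_{a,m}.
\]
These negative behaviours have smaller height than $\bN$. Notations applied
to lists are read componentwise. Since $\bX^{\bot\bot\bot}=\bX^\bot$, the
definition of $\bN$ says that for every atomic negative $K$,
\begin{equation}\label{e-def}
K\in\bN\iff
K|\coa\Bra{\vec L}\,\conv\ \text{ for all }a\in|\bN|
\text{ and }\vec L\in\vec\bN_a .
\end{equation}

\begin{rem}
It makes no difference whether $\bN$ is regarded as a formula or as a set,
because the set determines $|\bN|$ and the $\bN_{a,k}$. Indeed, by
\eqref{e-def} every negative logical behaviour contains
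$\Sum c(\vec y).\maltese$, and so is nonempty. Replace the component of name
$a$ in this design by $a(\vec x).R$, and apply \eqref{e-def} again. For
$R=\Omega$, the result is in $\bN$ iff $a\notin|\bN|$. For $a\in|\bN|$ and
$R=Q[x_k]$ with $Q$ atomic, it is in $\bN$ iff $Q\in\bN_{a,k}^\bot$.
\end{rem}

\subsection{Canonical models}\label{ss-canonical}

To test a design against $\bN$, we call it on every name of $|\bN|$ with
canonical arguments. A canonical argument, when called in its turn, tests
everything it receives.

\begin{defi}[Canonical models]\label{d-canonical}
By recursion on $\bN$, with $m=\ar(a)$, define
\begin{align*}
\cM(\bN^\bot)&:=\Conj_{a\in|\bN|}\ x_0|\coa\Bra{\cM(\bN_{a,1}),\dots,\cM(\bN_{a,m})},\\
\cM(\bN)&:=\Sum_{a\in|\bN|}\ a(x_1,\dots,x_m).\
\Conj_{1\le k\le m}\ \cM(\bN_{a,k}^\bot)[x_k].
\end{align*}
\end{defi}

These designs are atomic and finite. They are linear, since the arguments of
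each of their predesigns are closed. So they are models. For closed $\vec L$
the definition gives
\begin{equation}\label{e-step}
\cM(\bN)|\coa\Bra{\vec L}\ \red\
\begin{cases}
\Conj_k\,\cM(\bN_{a,k}^\bot)[L_k] & \text{if }a\in|\bN|,\\
\Omega & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{l-member}
$\cM(\bN^\bot)\in\bN^\bot$ and $\cM(\bN)\in\bN$.
\end{lem}

\begin{proof}
By induction on $\bN$. Let $K\in\bN$. The conjuncts of $\cM(\bN^\bot)[K]$ are
the cuts $K|\coa\Bra{\cM(\vec\bN_a)}$ with $a\in|\bN|$. They converge by
\eqref{e-def}, since $\cM(\vec\bN_a)\in\vec\bN_a$ by the induction
hypothesis. Hence $\cM(\bN^\bot)\in\bN^\bot$.

Next let $a\in|\bN|$ and $\vec L\in\vec\bN_a$. The reduct in \eqref{e-step}
converges, since $\cM(\bN_{a,k}^\bot)\in\bN_{a,k}^\bot$ by the induction
hypothesis. Hence $\cM(\bN)\in\bN$ by \eqref{e-def}.
\end{proof}

\section{Proof system and completeness for proofs}\label{s-proofs}

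\subsection{Proof system}

A \emph{sequent} $D\vdash\bL$ consists of a design $D$, standard or equal to
$\Omega$, and a context $\bL$ of the same polarity which declares its free
variables. In our notation, the positive and negative rules of \cite{BT} are
\[
\frac{\{M_k\vdash\bG,\bN_{a,k}\}_{1\le k\le\ar(a)}}
     {z|\coa\Bra{\vec M}\vdash\bG}\ (+)
\qquad\qquad
\frac{\{P_a\vdash\bG,\ \vec x:\vec\bN_a^\bot\}_{a\in|\bN|}}
     {\Sum a(\vec x).P_a\vdash\bG,\bN}\ (-)
\]
Rule $(+)$ requires that $z:\bN^\bot$ occur in $\bG$ and that $a\in|\bN|$.
In rule $(-)$ the variables $\vec x$ are fresh, and nothing is required of
the components with $a\notin|\bN|$.

To type the opponents as well, we add an auxiliary rule for conjunctions
that are not unary, including $\maltese$:
\[
\frac{\{S_i\vdash\bG\}_{i\in I}}{\Conj\{S_i:i\in I\}\vdash\bG}\ (\wedge)
\]
Derivability is defined inductively, so derivations are well-founded trees.
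No rule concludes $\Omega\vdash\bG$.

The auxiliary rule changes nothing for proofs. The design in a premise is
always a subdesign of the one in the conclusion. So if $D$ is a proof, a
derivation of $D\vdash\bL$ uses only $(+)$ and $(-)$. These rules have
finitely many premises, so it is a finite derivation in the system of
\cite{BT}.

\subsection{Soundness for reducibility}

We first read \eqref{e-def} as a definition over \emph{all} closed designs,
with cuts allowed. Soundness for this reading needs no normalization.

\begin{defi}[Reducibility]
By recursion on $\bN$, let $\bN^*$ be the set of closed negative designs $K$,
not necessarily standard, such that
\[
K|\coa\Bra{\vec L}\,\conv\ \text{ for all }a\in|\bN|
\text{ and }\vec L\in\vec\bN_a^* .
\]
A substitution $\theta$ for the variables of $\bG$ is \textbf{reducible} if
$z\theta\in\bN^*$ for each $z:\bN^\bot$ in $\bG$.
\end{defi}

\begin{lem}\label{l-red}
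Let $\theta$ be a reducible substitution for $\bG$. If $P\vdash\bG$ is
derivable, then $P\theta\conv$. If $N\vdash\bG,\bN$ is derivable, then
$N\theta\in\bN^*$.
\end{lem}

\begin{proof}
By induction on the derivation, for all $\theta$ at once.

Rule $(+)$. We have $z\theta\in\bN^*$ and $a\in|\bN|$, and the induction
hypothesis gives $\vec M\theta\in\vec\bN_a^*$. Hence
$z\theta|\coa\Bra{\vec M\theta}$ converges.

Rule $(-)$. Let $a\in|\bN|$ and $\vec L\in\vec\bN_a^*$. The cut
$N\theta|\coa\Bra{\vec L}$ reduces to $P_a[\theta,\vec L/\vec x]$. This
converges by the induction hypothesis, as $[\theta,\vec L/\vec x]$ is
reducible for $\bG,\vec x:\vec\bN_a^\bot$. Hence $N\theta\in\bN^*$.

Rule $(\wedge)$. Each $S_i\theta$ converges by the induction hypothesis, and
so does their conjunction.
\end{proof}

\subsection{Completeness for proofs}

Let $\mu_\bG$ be the substitution that puts $\cM(\bN)$ for $z$ whenever
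$z:\bN^\bot$ occurs in $\bG$. The \emph{run} of a sequent is its interaction
with the canonical models, namely the closed positive design
\[
\run(P\vdash\bG):=P\mu_\bG,\qquad
\run(N\vdash\bG,\bN):=\cM(\bN^\bot)[N\mu_\bG].
\]

\begin{thm}[Completeness for proofs]\label{t-main}
For every sequent $D\vdash\bL$ with $D$ standard, the following are
equivalent:
\begin{enumerate}[\upshape(i)]
\item $D\vdash\bL$ is derivable;
\item $D\models\bL$;
\item $\run(D\vdash\bL)$ converges.
\end{enumerate}
In particular, if $D$ is a proof, then $D\models\bL$ iff $D\vdash\bL$ has a
finite derivation by the rules $(+)$ and $(-)$.
\end{thm}

The last sentence is Theorem~3.8 of \cite{BT}. We need one more lemma, which
says that a run carries out proof search.

\begin{lem}\label{l-run}
A sequent whose run converges is derivable.
\end{lem}

\begin{proof}
Say that $R$ \emph{includes} $R'$ if both are conjunctions and every conjunct
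of $R'$ is a conjunct of $R$. Every reduct of $R'$ is then a reduct of $R$.
We show by induction on reduction that if $R$ converges, then every sequent
whose run is included in $R$ is derivable. The lemma follows by taking $R$ to
be the run itself.

Consider a negative sequent $N\vdash\bG,\bN$, where
$N=\Sum a(\vec x).P_a$ with $\vec x$ fresh. For each $a\in|\bN|$, the design
$R$ has the conjunct $N\mu_\bG|\coa\Bra{\cM(\vec\bN_a)}$, so
\[
R\ \red\ P_a[\mu_\bG,\cM(\vec\bN_a)/\vec x]
\ =\ \run(P_a\vdash\bG,\ \vec x:\vec\bN_a^\bot).
\]
By the induction hypothesis, all premises of rule $(-)$ are derivable.

Consider a positive sequent $P\vdash\bG$. Its run is a conjunction, so $P$ is
one too. By rule $(\wedge)$, or trivially if $P$ is unary, it suffices to
derive $S\vdash\bG$ for each conjunct $S=z|\coa\Bra{\vec M}$ of $P$. Let
$z:\bN^\bot$ be the declaration of $z$ in $\bG$. Then $R$ has the conjunct
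$\cM(\bN)|\coa\Bra{\vec M\mu_\bG}$. Since $R$ does not reduce to $\Omega$,
\eqref{e-step} gives $a\in|\bN|$ and
\[
R\ \red\ \Conj_k\,\cM(\bN_{a,k}^\bot)[M_k\mu_\bG]
\ =\ \Conj_k\,\run(M_k\vdash\bG,\bN_{a,k}).
\]
This reduct includes the run of each premise of rule $(+)$. By the induction
hypothesis, all these premises are derivable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Lemma~\ref{l-member} we have $\mu_\bG\in\bG^\bot$ and
$\cM(\bN^\bot)\in\bN^\bot$, so (ii) implies (iii). By Lemma~\ref{l-run},
(iii) implies (i).

We now know that (ii) implies (i) for all standard designs, and we apply this
to the opponents. For every $\bM$:
\begin{enumerate}[(a)]
\item If $K\in\bM$, then $K\vdash\bM$ is derivable. So $K\in\bM^*$, by
Lemma~\ref{l-red} with the empty substitution.
\item If $Q\in\bM^\bot$, then $Q\vdash x_0:\bM^\bot$ is derivable. So
$Q[K]\conv$ for all $K\in\bM^*$, by Lemma~\ref{l-red}.
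\end{enumerate}
Assume (i), and let $\theta\in\bG^\bot$. By (a), $\theta$ is reducible. If
the sequent is $P\vdash\bG$, Lemma~\ref{l-red} gives $P\theta\conv$. If it is
$N\vdash\bG,\bN$, the same lemma gives $N\theta\in\bN^*$, and then (b) gives
$Q[N\theta]\conv$ for all $Q\in\bN^\bot$. In both cases (ii) holds.
\end{proof}

The theorem is now proved. It also yields the corollary drawn in
\cite[Corollary~3.12]{BT}, with a stronger first part: there the countermodel
is countable and depends on the proof.

\begin{cor}[Finite model property]\label{c-finite}\hfill
\begin{enumerate}[\upshape(1)]
\item Every logical behaviour satisfies $\bA=\{\cM(\bA^\bot)\}^\bot$. So one
finite model in $\bA^\bot$ defeats all atomic designs of the polarity of
$\bA$ that lie outside $\bA$.
\item If $P\notin\bP$ is a positive atomic linear proof, then some finite
deterministic model in $\bP^\bot$ defeats $P$.
\end{enumerate}
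\end{cor}

\begin{proof}
Part (1) is the equivalence of (ii) and (iii) for atomic designs, together
with Lemma~\ref{l-member}.

For part (2) we follow one failing branch, as \cite{BT} does. Let
$P\vdash\bG$ be underivable, with $P$ a linear proof or $\Omega$. We find
$\theta\in\bG^\bot$, made of finite deterministic models, such that $P\theta$
does not converge. Put $s(\bN):=1+\sum_{a,k}s(\bN_{a,k})$, and use induction
on the sum of the $s(\bN)$ over the declarations $z:\bN^\bot$ of $\bG$.

By \eqref{e-def}, each $\bN$ contains
$K_\bN:=\Sum_{a\in|\bN|}\,a(\vec x).\maltese$. These models suffice if
$P=\Omega$. Otherwise let $P=z|\coa\Bra{\vec M}$ with $z:\bN^\bot$ in $\bG$.
They suffice again if $a\notin|\bN|$.

If $a\in|\bN|$, then some premise $M_k\vdash\bG,\bM$, where $\bM=\bN_{a,k}$,
is underivable. So $M_k$ has a component $b(\vec y).Q$ with $b\in|\bM|$ and
$Q\vdash\bG,\vec y:\vec\bM_b^\bot$ underivable. By linearity $z$ is not free
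in $M_k$, and we delete its declaration. The sequent remains underivable,
since a declaration can be added throughout a derivation. The induction
hypothesis gives a substitution $[\theta',\vec L/\vec y]$ under which $Q$
does not converge. Let $K$ be $K_\bN$ with its component of name $a$ replaced
by $a(\vec x).\,x_k|\cob\Bra{\vec L}$. Then $K\in\bN$, by \eqref{e-def} for
$\bM$ and for $\bN$, and
\[
P[\theta',K/z]\ \red\ M_k\theta'|\cob\Bra{\vec L}\ \red\
Q[\theta',\vec L/\vec y]. \qedhere
\]
\end{proof}

\begin{exa}
Let $a$ be unary and $b,c$ nullary. Take $\bN$ with $|\bN|=\{a\}$ and
$|\bN_{a,1}|=\{b,c\}$, so that
$\cM(\bN)=a(x).\Conj\{x|\cob,\ x|\overline c\}$. Let $P$ be the infinite
proof given by $P=x_0|\coa\Bra{b.P+c.P}$. Proof search for
$P\vdash x_0:\bN^\bot$ never gets stuck and never ends. Accordingly, the run
$R=P[\cM(\bN)]$ loops:
\[
R\ \red\ \Conj\{(b.R+c.R)|\cob,\ (b.R+c.R)|\overline c\}\ \red\ R .
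\]
The model has only two positive actions. It can follow an infinite branch
because the proof itself keeps copying it.
\end{exa}

\section{Conclusion and related work}\label{s-conclusion}

Completeness for proofs comes down to the fact that each logical behaviour
contains a finite design which performs proof search for its dual. The
introduction of \cite{BT} asserts that finite models cannot refute all
infinite proof attempts. Corollary~\ref{c-finite} shows that they can, for
the notion of cardinality used there; no theorem of \cite{BT} is affected.
We do not claim to have removed the nonconstructive content of K\"onig's
lemma. It survives in the principle of induction on reduction, which follows
from the absence of infinite reduction sequences by dependent choice. Nor do
we reprove associativity, which is of independent interest: the completeness
theorem does not need it.

Our closest source is \cite{BT} itself. The framework and the statement come
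from there, as does the idea of answering a call by a conjunction of moves.
The countermodels of \cite{BT} keep the moves that occur on a chosen branch,
while ours keep all the moves allowed by the type. The nullary and binary
forms of rule $(\wedge)$ are also displayed there, in order to explain their
exclusion from the proof system. That repetitions call for nonuniform tests
is due to Basaldella and Faggian \cite{BF}, whose full completeness theorem
concerns finite strategies.

Two later works prove related theorems for infinitary derivations, with
absence of errors in place of termination. The first \cite{BTinf} treats
recursive types in ludics; for its statement we rely on the account in
\cite{Bas14}. In the second, Basaldella \cite{Bas14} lets a derivation
candidate interact with a single environment, the negated sequent, in a way
that mirrors proof search. This anticipates the idea of Lemma~\ref{l-run}.
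However, that paper builds a new framework in which the environment is the
only opponent by definition, and interaction is not reduction of designs.
Here the single opponent is an ordinary design, and we prove that it is as
strong as the whole orthogonal behaviour.

Definition~\ref{d-canonical} follows a familiar pattern, in which an
inhabitant of a type and a test for that type are defined by mutual
recursion. The pattern appears in full abstraction proofs, such as those of
Boudol \cite{Bou94} and of Bucciarelli, Carraro, Ehrhard and Manzonetto
\cite{BCEM}. The nondeterministic generators and checkers of Qian, Smith,
Stride, Weng and Wu \cite{QSSWW} are especially close: they characterize
semantic typing, understood as absence of errors, in a functional language.
There the hard direction is a simulation of arbitrary arguments by
generators. In our proof the corresponding implication, from (iii) to (ii),
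passes through derivability and needs no simulation.

Finally, Lemma~\ref{l-red} is the usual adequacy lemma of Tait's method
\cite{Tait}, in a form close to classical realizability \cite{Kri09}. What we
add to these ideas is that the canonical tests exist among the finite linear
models of \cite{BT}, and that completeness for the opponents connects
reducibility with the cut-free behaviours of ludics.

\end{document}
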